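\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator*{\Avg}{Avg}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
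\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fu}{\mathfrak u}

\begin{document}
\title{Secondary terms for the $3$-torsion in class groups of $2$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G=C_2\wr H$ be a transitive $2$-group containing a transposition. Lemke Oliver, Wang and Wood found the limiting average of $|\Cl_K[3]|$ over the $G$-extensions $K$ of a number field. We prove that the corresponding smoothed sum over discriminants of size $X$ has error term $O(X^{6/7-\delta})$, whatever the group and the base field. For the relative class group of $K$ over its index two subfield we obtain, again for every $G$, a secondary term of order $X^{5/6}$ and an error $O(X^{5/6-\delta})$. The same expansion holds for the full class group when $H$ has no transposition. The main ingredient is a new bound for the number of cubic extensions of a number field, uniform in its discriminant.
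\end{abstract}

\section{Introduction}

Fix a number field $k$ and a transitive permutation group $G$. Let $\cF_k(G)$ be the set of extensions $K/k$ in $\bar\Q$ whose normal closure has Galois group $G$, as a permutation group. The heuristics of Cohen, Lenstra and Martinet \cite{CL,CM} suggest that $|\Cl_K[p]|$ has a finite mean over $\cF_k(G)$ whenever $p\nmid|G|$. Lemke Oliver, Wang and Wood \cite{LWW} proved this for $p=3$ and every $2$-group $G$ with a transposition. Such a group has the form $C_2\wr H$, and each $K\in\cF_k(G)$ is quadratic over a unique field $F_K\supseteq k$. Let $\cF_k^u(G)$ consist of those $K$ whose unit rank exceeds that of $F_K$ by $u$. Theorems 1.1 and 1.2 of \cite{LWW} state that
\begin{equation}\label{LWW}
\Avg_{\substack{K\in\cF_k(G)\\ \Disc K\le X}}|\Cl_K[3]|=c_{k,G,3}+o(1),\qquad
\Avg_{\substack{K\in\cF^u_k(G)\\ \Disc K\le X}}|\Cl_{K/F_K}[3]|=1+3^{-u}+o(1).
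\end{equation}

For quadratic fields much more is known. The sum of $|\Cl_K[3]|$ has a negative secondary term of order $X^{5/6}$ \cite{BST,TT}, which explains why the average converges so slowly. We study the same question for the families in \eqref{LWW}. Let $\phi$ be a smooth function supported in $[1/4,4]$, with Mellin transform $\tilde\phi(s)=\int_0^\infty\phi(x)x^{s-1}\,dx$.

\begin{theorem}\label{T:full}
Let $k$ be a number field and $G=C_2\wr H\subset S_{2^m}$ a transitive $2$-group containing a transposition. There are constants $\delta>0$ and $C_1>0$ such that
\[
\sum_{K\in\cF_k(G)}|\Cl_K[3]|\,\phi\Big(\frac{\Disc K}{X}\Big)=C_1\tilde\phi(1)X+O(X^{6/7-\delta}).
\]
If $H$ contains no transposition, then for a further constant $C_2$ the sum equals
\begin{equation}\label{secondary}
C_1\tilde\phi(1)X+C_2\tilde\phi(5/6)X^{5/6}+O(X^{5/6-\delta}).
\end{equation}
\end{theorem}

The saving is thus at least $X^{1/7}$ in every degree. The expansion \eqref{secondary} covers two of the three groups $G$ of degree $8$, and $23$ of the $26$ of degree $16$. For the relative class group no condition on $H$ is needed, so the next theorem includes $G=D_4$.

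\begin{theorem}\label{T:rel}
Let $k$ be a number field, $G$ any transitive $2$-group containing a transposition, and $u$ an integer with $\cF_k^u(G)\neq\emptyset$. There are constants $\delta>0$, $C_1^u>0$ and $C_2^u$ such that
\[
\sum_{K\in\cF^u_k(G)}|\Cl_{K/F_K}[3]|\,\phi\Big(\frac{\Disc K}{X}\Big)=C^u_1\tilde\phi(1)X+C^u_2\tilde\phi(5/6)X^{5/6}+O(X^{5/6-\delta}).
\]
\end{theorem}

\begin{corollary}\label{C:sharp}
Both terms $o(1)$ in \eqref{LWW} are $O(X^{-\delta})$, for some $\delta>0$ depending on $m$ and $[k:\Q]$.
\end{corollary}

The constants are given in \eqref{constants}. Both $C_2$ and $C_2^u$ are negative if no $\zeta_F$ with $F\in\cF_k(H)$ vanishes on $[2/3,1)$, as GRH predicts. We do not prove unconditionally that they are non-zero. We also expect \eqref{secondary} to hold for every $H$, but we do not prove it when $H$ has a transposition.

\subsection{Methods}

As in \cite{LWW}, we sum first over the quadratic extensions of a field $F$ and then over $F$. Put $D=\Disc F$ and
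\[
S_F(Y)=\sum_{[K:F]=2,\ \Disc(K/F)\le Y}|\Cl_{K/F}[3]|.
\]
There can be about $D$ fields $F$ with discriminant of size $D$, and $X=D^2Y$. To see the secondary term we therefore need errors smaller than $D^{2/3}Y^{5/6}$. At $Y=D$, the critical range of \cite{LWW}, this means going below $D^{3/2}$. The bound of \cite[Theorem 3.1]{LWW} at that point is $D^{2+\epsilon}$.

In Section~\ref{S:cubic} we reach $D^{3/2-\delta}$. We start from the propagation of orders introduced in \cite{LWW}: many cubic fields force many cubic orders. We count these orders geometrically. An order is a vector of bounded length in a lattice of binary cubic forms, and the space of these lattices has volume about $D^2$. The difficulty is that one lattice may contain many such vectors. We pass to suborders one small prime at a time, and show that outside two degenerate situations each step divides the number of such vectors by the norm of the prime. This gives the exponent $3/2$. The further saving comes from homogeneous dynamics. A family of lattices of such large volume must be almost invariant in a new direction, which makes short vectors rare.

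Section~\ref{S:rel} gives bounds that are better when $Y$ is small. Section~\ref{S:sieve} combines the bound of Section~\ref{S:cubic} with Shintani zeta functions to get an asymptotic formula uniform in $F$. In Section~\ref{S:main} we sum over $F$. For Theorem~\ref{T:rel}, the remaining range is handled with the outer automorphism of $D_4$, a device used for counting fields in \cite{ASVW}.

\subsection{Previous work}

For $G=S_2$ the average is due to Davenport and Heilbronn \cite{DH} and to Datskovsky and Wright \cite{DW88}. The exponent $5/6$ comes from the second pole of Shintani's zeta function \cite{Shi}. The secondary term over $\Q$ was established, with a sharp cutoff, by Bhargava, Shankar and Tsimerman \cite{BST} and by Taniguchi and Thorne \cite{TT}; see also \cite{BTT}. Iskander and Iyer \cite{II} extended the first limit in \eqref{LWW} to nilpotent $H$, and Chakraborty \cite{Cha} gave power-saving error terms for the number of $C_2\wr H$-extensions. The tail estimate of \cite{LWW} saves a small power depending on the degree, but we know of no stated error term in \eqref{LWW} for $m\ge2$.

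Section~\ref{S:rel} adapts arguments of Ellenberg and Venkatesh \cite{EV}, Heath-Brown and Pierce \cite{HP}, and Helfgott and Venkatesh \cite{HV}. For quadratic fields, Chan and Koymans \cite{CK} improved the pointwise exponent $1/3$ by an explicit amount. Section~\ref{SS:dyn} follows the method of Einsiedler, Margulis and Venkatesh \cite{EMV}. Their theorem assumes a finite centralizer, and Wieser's extension \cite{Wie} excludes small intermediate orbits. Neither assumption holds here, so we give the argument in full.

\subsection{Further questions}

Our proof gives \eqref{secondary} for every $H$ under either of two hypotheses. One is the conjectured bound $|\Cl_F[3]|\ll D^\epsilon$. The other is that $S_F(Y)\ll D^{1/2+\epsilon}Y$ for $Y\le D$, which at $Y=1$ is just the trivial bound. Can this second estimate be proved? One would also like to see the secondary term with a sharp cutoff. Our argument is far from this when $[F:\Q]$ is large, even for a single $F$.

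\subsection{Notation and two inputs}

We write $h_\ell(K)=|\Cl_K[\ell]|$ and $h_3(K/F)=|\Cl_{K/F}[3]|$, so $h_3(K)=h_3(F)h_3(K/F)$ for quadratic $K/F$. The absolute norm is $\Nm$, and $\Disc(K/F)=\Nm\disc(K/F)$. A $2$-extension of $k$ is a field in $\cF_k(G')$ for some $2$-group $G'$.

The field $F$ always has degree $n$ over $\Q$ and absolute discriminant $D$. We put $\kappa_F=\operatorname{Res}_{s=1}\zeta_F(s)$, $F_\infty=F\otimes\R$, and $n_v=[F_v:\R]$ for $v\mid\infty$. The letters $\delta,c,C$ in exponents denote positive constants depending only on $n$, which may change from line to line. Implied constants may depend on $n$ and $\epsilon$, and outside Section~\ref{S:cubic} on $k$. They depend on $\phi$ only through a factor $\|\phi\|_{C^B}$, where $B=B(n)$.

If $F$ is a $2$-extension of $k$, then $h_2(F)\ll D^\epsilon$ by \cite{KW}; see \cite[Lemma 5.6]{LWW}. Class field theory then gives
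\begin{equation}\label{quad}
\#\{K/F\text{ quadratic}:\Disc(K/F)=Y\}\ll(DY)^\epsilon .
\end{equation}

We also use the recent quasi-Riemann hypothesis. Extending \cite{OAI}, Liu \cite[Corollary 19.2]{Liu} proved that there is an absolute constant $\theta<1$ such that no Dedekind zeta function vanishes in $\Re s>\theta$. We need only the following consequence, which is immediate from the explicit formula.

\begin{lemma}\label{L:primes}
Let $L$ be a number field of degree at most $3n$. If $P\ge\Disc(L)^\epsilon$ and $P$ is large in terms of $n$ and $\epsilon$, then $L$ has $\gg P/\log P$ primes of degree one with norm in $(P,2P]$.
\end{lemma}

\section{Bounds for the relative class group}\label{S:rel}

In this section $F$ is a $2$-extension of $k$. We prove the following three bounds.

\begin{proposition}\label{P:rel}
If $K/F$ is quadratic and $\Disc(K/F)=Y$, then
\begin{align}
h_3(K/F)&\ll(DY)^\epsilon D^{1/2}Y^{1/3},\label{rel1}\\
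h_3(K/F)&\ll(DY)^{-\delta}D^{2/3}Y^{1/3}.\label{rel2}
\end{align}
Moreover, for every $Y\ge1$,
\begin{equation}\label{rel3}
S_F(Y)\ll(DY)^\epsilon D^{1/2}Y^{9/8}.
\end{equation}
\end{proposition}

Put $\fd=\disc(K/F)$. Let $J_K(Z)$ be the set of $j\in F$ such that $K=F(\sqrt{j(j-4)})$, $|j|_v\ll1$ for all $v\mid\infty$, and
\begin{equation}\label{j}
(j)=\fu^2\fh^{-3},\qquad (j-4)=\fa^2\fd\fh^{-3},\qquad \Nm\fh\asymp Z^2,
\end{equation}
where $\fu,\fa,\fh$ are non-zero integral ideals and $\fh$ is prime to $\fu\fa\fd$. Taking norms gives
\begin{equation}\label{abound}
\Nm(\fa)^2\,Y\ll Z^6 .
\end{equation}

\begin{lemma}\label{L:pairs}
If $Z$ is large and $(DY)^\epsilon\le Z\le Y$, then
$h_3(K/F)\ll(DY)^{1/2+\epsilon}\big(Z^{-1}+Z^{-2}|J_K(Z)|\big)$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the Arakelov class group of $K$ modulo the image of that of $F$. Concretely, $\mathcal C=(I_K/I_F\times\R^u)/K^\times$. Here $I_K$ and $I_F$ are the groups of fractional ideals, and $\alpha\in K^\times$ maps to $\R^u$ by $\log|\alpha/\bar\alpha|_w$, with one $w$ above each infinite place that splits in $K$. The map between the two Arakelov class groups has kernel killed by $2$, hence of order $O(h_2(F))$. The Brauer--Siegel theorem now gives $\Vol(\mathcal C)\ll(DY)^{1/2+\epsilon}$. The subgroup $3\mathcal C$ is open of index $h_3(K/F)$. The image $\mathcal B$ of the unit ball of $\R^u$ has volume $\asymp1$, because $K$ has $O(1)$ units of bounded height.

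By Lemma~\ref{L:primes}, choose $N\gg Z/\log Z$ primes $\mathfrak P$ of $K$, of norm in $(Z,2Z]$, above distinct split primes of $F$. The sets $3[\mathfrak P]+\mathcal B$ lie in $3\mathcal C$. By Cauchy--Schwarz, they intersect for $\gg N^2h_3(K/F)/\Vol(\mathcal C)$ ordered pairs $(\mathfrak P,\mathfrak Q)$.

Of these pairs, $N$ are diagonal. Any other gives $\alpha\in K^\times$ with $(\alpha)=(\mathfrak P\bar{\mathfrak Q})^3\mathfrak t$ for some $\mathfrak t\in I_F$, and $|\alpha/\bar\alpha|_w\asymp1$ for all $w\mid\infty$. Then $j=(\alpha+\bar\alpha)^2/\alpha\bar\alpha$ lies in $J_K(Z)$. Indeed, $\fh$ is the relative norm of $\mathfrak P\bar{\mathfrak Q}$, and $\fa$ is the conductor of the order $\cO_F+\alpha\mathfrak t^{-1}$. Since $j$ determines $\fh$, it comes from at most two pairs.
\end{proof}

We will use the following form of \cite[Theorem 3.8]{HV}. The canonical height is absolute, and normalized to be $\frac12h(x)+O(1)$.

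\begin{theorem}[Helfgott--Venkatesh]\label{T:HV}
Let $E$ be an elliptic curve of rank $r$ over $F$, given by a Weierstrass equation over $\cO_F$. Let $s$ be the number of places that are infinite or divide its discriminant. For $h_0\ge1$, $t\in[0,1]$ and small $\epsilon>0$, the number of integral points of canonical height at most $h_0$ is
\[
\ll_{n,\epsilon}e^{O_{n,\epsilon}(s)}(1+\log h_0)^2\,e^{tnh_0+(\beta(t)+\epsilon)r},
\]
where $\beta$ is an explicit function with $\beta(t)=o(1-t)$ as $t\to1$.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{P:rel}]
The trivial bound is $h_3(K/F)\ll(DY)^{1/2+\epsilon}$. By this and \eqref{quad}, we may assume throughout that $Y$ is large and exceeds a small power of $D$. If $Z$ is a small multiple of $Y^{1/6}$, then $J_K(Z)$ is empty by \eqref{abound}. This proves \eqref{rel1}.

For \eqref{rel3}, take $Z=Y^{3/8}$. The sets $J_K(Z)$ with $\Disc(K/F)\asymp Y$ are disjoint, and we count their union. By \eqref{abound} there are $\ll Y^\epsilon Z^5Y^{-1/2}$ pairs $(\fh,\fa)$. Fix one. There are $O(h_2(F))$ possibilities for $j$ modulo squares, and $O((\log Y)^n)$ possibilities for the dyadic sizes of the $|j-4|_v$. Fix these too, along with one element $j_0$ having these data, say $(j_0)=\fu_0^2\fh^{-3}$.

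Any other such element is $j=j_0y^2$, with $y\in\fu_0^{-1}$ and $y^2-1\in\fa^2\fu_0^{-2}$. As $\gcd(\fa,\fu_0)$ divides $2$, this confines $y$ to $O(Y^\epsilon)$ cosets of $\fa^2\fu_0^{-1}$. At each infinite place, $y\sqrt{j_0}$ is within $O(|j_0-4|_v)$ of $\pm2$. So $y$ lies in $O(1)$ boxes of volume $\ll|\Nm(j_0-4)|\,|\Nm j_0|^{-1/2}$. A box of volume $\mathcal V$ contains $O(1+\mathcal V/\Nm\mathfrak b)$ elements of a coset of an ideal $\mathfrak b$. By \eqref{j}, this number is $O(1+Y/Z^3)=O(1)$ here. Lemma~\ref{L:pairs} and \eqref{quad} therefore give
\[
\sum_{\Disc(K/F)\asymp Y}h_3(K/F)\ll(DY)^{1/2+\epsilon}\big(Y/Z+Z^3Y^{-1/2}\big)\ll(DY)^\epsilon D^{1/2}Y^{9/8},
\]
and \eqref{rel3} follows by dyadic summation.

For \eqref{rel2}, let $\eta>0$ be small in terms of $n$. If $D>Y^\eta$, then \eqref{rel1} suffices. Otherwise take $Z=Y^{1/6+\eta}$; it is enough to show that $|J_K(Z)|\ll Z$.

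Let $j\in J_K(Z)$. By Minkowski's theorem there is a non-zero $x\in\fh$ with all $|x|_v\ll(Z^2D^{1/2})^{1/n}$. Write $(x)=\fh\mathfrak c$, so that $\Nm\mathfrak c\ll D^{1/2}$ and $(x^3j)=\fu^2\mathfrak c^3$. Likewise there is a non-zero $y\in\fu\mathfrak c^2$ with all $|y|_v^2\ll|x^3j|_v(D\Nm\mathfrak c)^{1/n}$. Put
\[
a=x^3(j-4)\in\fd,\qquad b=y^2/(x^3j)\in\cO_F .
\]
Then $|a|_v\ll(Z^6D^{3/2})^{1/n}$ and $|b|_v\ll D^{3/(2n)}$, so there are $\ll Y^{O(\eta)}$ pairs $(a,b)$.

The point $(4bx,4by)$ lies on the curve $y^2=x^3+16ab^3$, and together with $(a,b)$ it determines $j$. Over $\bar\Q$ this curve is isomorphic to $y^2=x^3+1$, so the point has canonical height $\frac16h(4/(j-4))+O(1)=\frac1n\log Z+O(1)$. The curve has $s\ll\log Y/\log\log Y$. It has rank $O(\log Y)$, by $2$-descent and the trivial bound for class numbers. Theorem~\ref{T:HV} gives
\[
|J_K(Z)|\ll Z^t\,Y^{O(\eta+\beta(t)+\epsilon)}.
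\]
This is $O(Z)$ if we first take $t<1$ close to $1$, and then take $\eta$ and $\epsilon$ small.
\end{proof}

\section{A uniform bound on cubic extensions}\label{S:cubic}

In this section $F$ is any number field of degree $n$. The goal is the following theorem.

\begin{theorem}\label{T:cubic}
For $1\le Y\le D^2$, the number of cubic field extensions $L/F$ with $\Disc(L/F)\le Y$ is
\[
\ll_n D^{-\delta}\big(DY^{1/2}+D^{2/3}Y^{5/6}\big).
\]
\end{theorem}

We may assume that $D$ is large. Section~\ref{SS:lat} introduces the lattices, Section~\ref{SS:dyn} shows that few of them have short vectors, and Section~\ref{SS:prop} carries out the propagation.

\subsection{Lattices of binary cubic forms}\label{SS:lat}

Let $M$ be a Euclidean lattice of rank $N\le4n$, with dual $M^*$ and successive minima $\lambda_i$. Let $\nu(M)$ be the number of its vectors of length at most $1$, so that $\nu(M)\asymp\prod_i\max(1,\lambda_i^{-1})$. The theorems of Minkowski and Mahler give
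\begin{equation}\label{RR}
\nu(M^*)\asymp\nu(M)\covol(M).
\end{equation}
Suppose $M'\subset M$ has finite index and the vectors of $M$ of length $O(1)$ meet $q$ cosets of $M'$. Then
\begin{equation}\label{cosets}
q\,\nu(M')\ll\nu(M)\ll[M:M']\,\nu(M').
\end{equation}
Finally, if $\lambda_1(M)\gg a$ and $\lambda_1(M^*)\gg b$ with $a,b\ll1$, then
\begin{equation}\label{cliff}
\nu(M)\ll a^{-N/2}+b^{-N/2}/\covol(M).
\end{equation}
The first term suffices if at most $N/2$ minima are below $1$, and the second suffices otherwise.

\begin{lemma}\label{L:indexp}
Let $[M:M']=p$ be a large prime, and suppose $M\setminus M'$ contains a vector of length at most $1/p$. Then $\nu(M'^*)\ll\nu(M^*)$, and every vector of $M'^*$ of length at most $1/p$ lies in $M^*$.
\end{lemma}

\begin{proof}
By \eqref{cosets} we have $\nu(M')\ll\nu(M)/p$, so the first claim follows from \eqref{RR}. If the second failed, \eqref{cosets} would give $\nu(M'^*)\gg p\,\nu(M^*)$.
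\end{proof}

Let $V$ be the space of forms $f=f_0x^3+f_1x^2y+f_2xy^2+f_3y^3$. The group $\GL_2$ acts faithfully on it by $(gf)(x,y)=f((x,y)g)/\det g$. The pairing $[f,f']=f_0f_3'-\frac13f_1f_2'+\frac13f_2f_1'-f_3f_0'$ satisfies $[gf,gf']=\det g\,[f,f']$. Give each $V_v=V(F_v)$ with $v\mid\infty$ a Euclidean norm invariant under the standard maximal compact subgroup, and let $V_\infty$ be their orthogonal sum. For $g=(g_\infty,g_{\rm f})\in\GL_2(\A_F)$ put
\[
W_g=\{g_\infty f: f\in V(F),\ g_{\rm f}f\in V(\hat\cO_F)\}\subset V_\infty .
\]
We call $Z=|\det g|^{-2}$ the \emph{level} of $W_g$; the covolume is $\asymp D^2/Z$. Words such as ``irreducible'' and ``$F$-span'', applied to vectors $g_\infty f$, refer to the forms $f$. We identify $V_\infty$ with its dual by $\operatorname{Tr}[\cdot,\cdot]$. Then $3W_{g'}\subset W_g^*\subset W_{g'}$, where $g'=\partial g/\det g$ and $\partial$ is a finite id\`ele generating the different. The level of $W_{g'}$ is $D^4/Z$.

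The action is faithful and $\GL_2(\hat\cO_F)$ is maximal compact. Hence $g\mapsto W_g$ identifies
\[
\cX=\GL_2(\hat\cO_F)\backslash\GL_2(\A_F)/\GL_2(F)
\]
with a set of lattices. The part $\cX_Z$ of level $Z$ is a finite union of orbits of $\mathsf G=\{h\in\GL_2(F_\infty):|\Nm\det h|=1\}$. For a fixed Haar measure on $\mathsf G$, Siegel's volume formula for $\SL_2$ and the class number formula give
\begin{equation}\label{vol}
\Vol(\cX_Z)\asymp\kappa_FD^2,\qquad\text{so}\qquad D^{3/2}\ll\Vol(\cX_Z)\ll D^{2+\epsilon}.
\end{equation}
Let $\mu_Z$ be the resulting probability measure on $\cX_Z$, and put $d\mu=d\mu_Z\,dZ/Z$ on $\cX$. The measure $\mu$ is preserved by $W\mapsto\mathfrak bW$ for each fractional ideal $\mathfrak b$.

For a non-zero binary form $f$ of degree $i$ over $F$, put $\hgt(f)=\|f((x,y)g)\|_{\A}\,|\det g|^{-i/2}$, where $\|\cdot\|_\A$ is the product of the normalized local norms. This height is unchanged when $g$ is multiplied by a scalar. By Gauss's lemma it is multiplicative up to constants. If $f$ is cubic, then
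\begin{equation}\label{line}
\covol(W_g\cap Fg_\infty f)\asymp D^{1/2}Z^{-1/4}\hgt(f).
\end{equation}
Note also that $\covol(\cO_Fw)\ll D^{1/2}\|w\|^n$. So a rank one $\cO_F$-lattice of covolume $D^{1/2}/y$ has $\lambda_1\gg y^{-1/n}$.

Let $1/t(W_g)$ be the least height of a linear form. A cubic form of non-zero discriminant has height $\gg1$ by the product formula, and any other splits into linear factors over $F$. Hence every non-zero cubic form satisfies
\begin{equation}\label{htlow}
\hgt(f)\gg\min(1,t(W_g)^{-3}).
\end{equation}
The last bound in the next lemma is an analogue of Clifford's theorem; compare \cite{Gro}.

\begin{lemma}\label{L:cliff}
\textup{(a)} We have $\mu_Z\{W:t(W)\ge1\}\ll D^{-1/2+\epsilon}$.

\textup{(b)} Suppose that $W\in\cX_Z$ contains an irreducible form of length $O(1)$. Then every non-zero cubic form has height $\gg Z^{-1/4}$. If also $Z\le D^2$, then $\nu(W)\ll Z^{1/2}$.
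\end{lemma}

\begin{proof}
(a) We may take $Z=1$. The lattice of linear forms attached to $g$ then has covolume $\asymp D$. By Siegel's mean value theorem it has on average $O(1/D)$ non-zero vectors of bounded length. Now twist $g$ by a scalar id\`ele of norm one. If $\hgt(l)\le1$, the twisted lattice contains a bounded non-zero multiple of $l$ for a set of twists of volume $\gg1$ in the Arakelov class group. That group has volume $\ll D^{1/2+\epsilon}$, and (a) follows.

(b) The irreducible form has height $\gg1$ and $\ll Z^{1/4}$, so $Z\gg1$. Put $t=t(W)$. If $t\le1$, then \eqref{line} and \eqref{htlow} give $\lambda_1(W)\gg Z^{-1/(4n)}$ and $\lambda_1(W^*)\gg(D^4/Z)^{-1/(4n)}$. Both claims follow from \eqref{htlow} and \eqref{cliff}.

If $t>1$, choose $l$ of height $1/t$ and filter $W$ by divisibility by powers of $l$. By the Iwasawa decomposition, the four graded pieces are rank one $\cO_F$-lattices of covolume $\asymp D^{1/2}/y_i$, where $y_i=Z^{1/4}t^{2i-3}$ for $0\le i\le3$. The irreducible form has non-zero image in the piece with $i=0$, so $y_0\gg1$. With \eqref{htlow} this proves the first claim. It also gives $1\ll y_i\ll Z^{1/2}$. When $Z\le D^2$, apply \eqref{cliff} to the $i$th piece with $a^n=1/y_i$ and $b^n=y_i/D$. That piece has $\nu\ll y_i^{1/2}$, so $\nu(W)\ll\prod_iy_i^{1/2}=Z^{1/2}$.
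\end{proof}

By the Delone--Faddeev correspondence (see \cite{Tan}), cubic rings over $\cO_F$ correspond to $\GL_2(F)$-orbits of pairs $(\GL_2(\hat\cO_F)g_{\rm f},f)$ with $f\in V(F)$ and $g_{\rm f}f$ integral. The \emph{signature} $\alpha$ of a non-degenerate ring records which real places of $F$ split completely in it. Fix $\alpha$, and a form $f_\alpha\in V_\infty$ of this signature with discriminant $\pm1$ at each place. Call $W\in\cX$ \emph{marked} if $f_\alpha\in W$. A marked lattice determines a ring of signature $\alpha$, and its level is the norm of the discriminant of that ring. Every such ring arises, on choosing $g_\infty$ with $g_\infty f=f_\alpha$.

Let $\Omega$ be a sufficiently small closed ball about $f_\alpha$, and $\Omega'$ the ball of twice the radius. The map $h\mapsto hf_\alpha$ identifies a compact neighbourhood $\mathcal U$ of $1$ in $\GL_2(F_\infty)$ with $\Omega$. For a set $\mathcal R$ of marked lattices, let $m_{\mathcal R}(W)$ be the number of $h\in\mathcal U$ with $h^{-1}W\in\mathcal R$. The Haar integral of $m_{\mathcal R}$ is $|\mathcal R|\Vol(\mathcal U)$. So by \eqref{vol},
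\begin{equation}\label{count}
|\mathcal R|\ll D^{2+\epsilon}\int_{\cX}m_{\mathcal R}\,d\mu,\qquad\text{where}\quad m_{\mathcal R}(W)\le|W\cap\Omega|\ll\nu(W).
\end{equation}

\subsection{Short vectors: homogeneous dynamics}\label{SS:dyn}

\begin{proposition}\label{P:dyn}
For all $Z>0$ and $A\ge1$,
\[
\mu_Z\{W:|W\cap\Omega|\ge A\}\ll\frac{Z}{AD^2}+D^{-\delta}.
\]
\end{proposition}

\begin{proof}
Let $\mathcal Y$ be the space of lattices of covolume $1$ in $V_\infty$, with the metric induced by a right-invariant Riemannian metric on $\SL(V_\infty)$. It contains $\cX_{Z_0}$ for some $Z_0\asymp D^2$. Put $r^{4n}=Z/Z_0$ and $\mathcal A=\{x\in\mathcal Y:|x\cap r\Omega|\ge A\}$. After rescaling, we must bound $\mu_{Z_0}(\mathcal A)$.

Let $\mathsf S=\SL_2(F_\infty)$. For $x\in\cX_{Z_0}$, let $\mu_x$ be the invariant probability measure on $\mathsf Sx$, which is a congruence quotient of $\mathsf S$. It suffices to show that
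\begin{equation}\label{goal}
\mu_x(\mathcal A)\ll r^{4n}/A+D^{-\delta}
\end{equation}
for all $x$ outside a set of measure $O(D^{-\delta})$. The norm of a signed measure on $\mathcal Y$ will be the supremum of its integrals against $1$-Lipschitz functions bounded by $1$.

\emph{Step 1: non-divergence.} For every $x$ and every $\rho>0$ we claim that
\begin{equation}\label{ND}
\mu_x\{y:\lambda_1(y)<\rho\}\ll\rho^c .
\end{equation}
Let $u_s$ be a unipotent one-parameter subgroup that is non-trivial in every factor of $\mathsf S$. A subspace invariant under $h^{-1}u_sh$ for a set of $h\in\mathsf S$ of positive measure is $\mathsf S$-invariant, hence a sum of spaces $V_v$. If proper, it contains no non-zero vector of $x$. So for almost every $y\in\mathsf Sx$, no sublattice of rank strictly between $0$ and $4n$ spans a $u_s$-invariant subspace. The covolume of each such sublattice is then unbounded under the flow, and only finitely many start below $1$. Thus \cite[Theorem 5.2]{KM} applies to all long enough segments of the orbit $u_sy$, and the ergodic theorem gives \eqref{ND}.

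In particular, for $r'\ge1$ a ball of radius $O(r')$ contains $O(r'^{4n})$ vectors of $y$, unless $y$ lies in a set of $\mu_x$-measure $O(r'^{-c})$. This and \eqref{ND} prove \eqref{goal} unless $D^{-\eta}\le r\le D^\eta$, where $\eta=\eta(n)>0$ will be chosen at the end.

\emph{Step 2: generic points.} Fix finitely many unipotent one-parameter subgroups that generate $\mathsf S$, and now let $u_s$ be any of them. The uniform spectral gap for congruence quotients \cite{GJ} (see \cite[\S6]{EMV}) gives, for smooth real $\psi$,
\[
\Big|\int\psi(u_sy)\psi(y)\,d\mu_x(y)-\mu_x(\psi)^2\Big|\ll(1+|s|)^{-c}\|\psi\|_{C^B}^2 .
\]
Let $\omega_j(y)$ be the uniform measure on the segment $\{u_sy:2^j\le s\le2^j+2^{j/2}\}$. Take a smooth partition of unity on $\{\lambda_1\ge\rho\}$ with $O(\rho^{-C})$ members, each with support of diameter at most $\rho$ and $C^B$-norm $O(\rho^{-C})$. Applying the last bound to each member, and using \eqref{ND}, we get
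\[
\int\|\omega_j(y)-\mu_x\|\,d\mu_x(y)\ll\rho^c+\rho^{-C}2^{-cj}\ll2^{-2c_0j}
\]
for a suitable $\rho$ and some $c_0=c_0(n)>0$.

Let $\tau$ be a small negative power of $D$. Call $y$ \emph{generic} if $\|\omega_j(y)-\mu_y\|\le2^{-c_0j}$ for each of our subgroups and all $j$ with $2^j\ge\tau^{-1/13}$. Call $x$ \emph{very generic} if $hx$ is generic for nine tenths of the $h$ in a fixed small ball about $1$ in $\mathsf G$. By Markov's inequality, all points outside a set of measure $O(\tau^c)$ are very generic.

\emph{Step 3: a new direction.} Write $V_\infty\otimes\C=\bigoplus_\sigma V_\sigma$, summed over the embeddings $\sigma:F\to\C$. Under $\mathsf S$, the space $\operatorname{End}V_\sigma$ is a sum of irreducible modules of dimensions $1,3,5,7$. For $\sigma\ne\sigma'$, the modules $\Hom(V_{\sigma'},V_\sigma)$ and $\Hom(V_\sigma,V_{\sigma'})$ are irreducible and isomorphic. There are no other isomorphisms among the non-trivial constituents. Those of dimensions $1$ and $3$ make up the complexified Lie algebra of $\GL_2(F_\infty)$. The others give a $\mathsf G$-invariant complement $\mathfrak r$ to $\operatorname{Lie}\mathsf G$ in $\mathfrak{sl}(V_\infty)$, with no non-zero $\mathsf S$-fixed vector.

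Cover $\{\lambda_1\ge\tau\}$ by $O(\tau^{-C})$ cells of diameter $\tau$. Two points of a cell satisfy $x'=\exp(\xi)hx$, with $\xi\in\mathfrak r$ and $h\in\mathsf G$ within $O(\tau)$ of $0$ and $1$. For given $x$, the points $x'$ with $\xi=0$ have measure $O(D^{-3/2})$ by \eqref{vol}. Choose $\tau$ with $\tau^{-C}=D$. Then every $x$ outside a set of measure $O(D^{-c})$ is very generic and has a very generic partner $x'$ with $\xi\neq0$. Fix such an $x$. For some $h'\in\mathsf G$ near $1$, both $y=h'hx$ and $y'=h'x'$ are generic. After conjugating $\xi$, we have $y'=\exp(\xi)y$ with $\xi\in\mathfrak r$ and $0<\|\xi\|\ll\tau$.

For one of our subgroups the polynomial $Q(s)=\operatorname{Ad}(u_s)\xi$ is non-constant. It has degree at most $6$. Given $\vartheta\in[\tau^{1/2},1]$, let $j\ge0$ be least with $\|Q(2^j)\|\ge\vartheta$. Then $2^j\gg\tau^{-1/12}$. Interpolation at the seven preceding powers of $2$ shows that $\|Q\|\ll\vartheta$ on $[0,2^{j+1}]$, so $Q$ varies by $O(2^{-j/2})$ along the $j$th segment. Since $u_sy'=\exp(Q(s))u_sy$, genericity gives
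\[
\|\mu_{y'}-\exp(Q(2^j))\mu_y\|\ll\tau^{c_1},\qquad\|Q(2^j)\|\asymp\vartheta,
\]
with $0<c_1\le1/2$ independent of $\vartheta$. Compare $\vartheta=\tau^{1/2}$ with $\vartheta=\tau^{c_1/2}$. We find $\xi_1\in\mathfrak r$ of norm $\asymp\tau^{c_1/2}$ such that $\|\exp(\xi_1)\mu_y-\mu_y\|\ll\tau^{c_1}$.

Call a bounded $\xi\in\mathfrak{sl}(V_\infty)$ \emph{admissible} if $\|\exp(s\xi)\mu_x-\mu_x\|\ll D^{-c}$ for $|s|\le1$. We will let $c$ decrease a bounded number of times. Iterating $\exp(\xi_1)$, and using $\mu_y=h'h\mu_x$, shows that some unit vector of $\mathfrak r$ is admissible.

\emph{Step 4: a new subgroup.} Admissibility is preserved by $\operatorname{Ad}h$ for bounded $h\in\mathsf S$. It is also preserved by bounded linear combinations and by brackets: use the Lie product formulas, with a small power of $D$ as the number of factors. Call a complex element admissible if its real and imaginary parts are, and a subspace admissible if its unit ball is. The algebra generated by $\operatorname{Ad}\mathsf S$ is spanned by finitely many $\operatorname{Ad}h$, and is the product of the matrix algebras of the distinct constituents. Hence some irreducible submodule $\mathfrak m\subset\mathfrak r\otimes\C$ is admissible.

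Suppose $\mathfrak m\subset\operatorname{End}V_\sigma$. Then $\mathfrak{sp}(V_\sigma)$ is admissible: it is the sum of the constituents of dimensions $3$ and $7$, and it is spanned by brackets from the one of dimension $5$. Otherwise $\mathfrak m=\{M+bM^\dagger:M\in\Hom(V_{\sigma'},V_\sigma)\}$ with $|b|\le1$, where $\dagger$ is the symplectic adjoint. The brackets of such elements have components $b(MN^\dagger-NM^\dagger)$ in $\operatorname{End}V_\sigma$. So $b$ times the unit ball of $\mathfrak{sp}(V_\sigma)$ is admissible, say with exponent $c$. If $|b|\ge D^{-c/2}$, iteration shows that $\mathfrak{sp}(V_\sigma)$ is admissible. If not, $\Hom(V_{\sigma'},V_\sigma)$ is admissible. In that event, if $\sigma'=\bar\sigma$, complex conjugation supplies the opposite $\Hom$, and brackets again give $\mathfrak{sp}(V_\sigma)$.

Taking real parts, we find a place $v$ for which one of the following is admissible:
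\begin{itemize}
\item[(i)] the symplectic Lie algebra $\mathfrak{sp}(V_v)$ over $F_v$;
\item[(ii)] a space $\mathfrak n$ of real-linear maps $V_{v'}\to V_v$, with $v'\ne v$, such that $\mathfrak nw=V_v$ for all non-zero $w\in V_{v'}$.
\end{itemize}
Only $O(1)$ different spaces $\mathfrak n$ occur.

\emph{Step 5: averaging.} Put $T=D^{2n\eta}$. We define a random element $\gamma\in\SL(V_\infty)$ such that, for every fixed $w\in V_\infty$,
\begin{equation}\label{prob}
\operatorname{Prob}(w\in\gamma r\Omega')\ll T^{-4n_v}.
\end{equation}
In case (ii), let $\gamma=1+TM$, with $M$ uniform in the unit ball of $\mathfrak n$. The event in \eqref{prob} forces $\|w_{v'}\|\asymp r$ and confines $Mw_{v'}$ to a ball of radius $O(r/T)$. This gives \eqref{prob}.

In case (i), fix $e\in V_v$ such that $[w_v,e]$ does not vanish on $\Omega'$, and put $\xi w=[w_v,e]e$. Let $\gamma=\gamma_0(1+T\xi)$, with $\gamma_0$ uniform in a maximal compact subgroup of $\operatorname{Sp}(V_v)$. This subgroup is connected, and is transitive on the spheres of a fixed norm. The $v$-components of $(1+T\xi)r\Omega'$ have length $\asymp Tr$, and lie in a box over $F_v$ with sides $O(Tr)$, $O(r)$, $O(r)$, $O(r/T)$. They cover a proportion $O(T^{-4n_v})$ of any sphere, which gives \eqref{prob}.

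In both cases $\|\gamma^{-1}\mu_x-\mu_x\|\ll T^CD^{-c}$, which is $O(D^{-c/2})$ if $\eta$ is small. Every lattice within a small fixed distance of $\mathcal A$ has at least $A$ points in $r\Omega'$. Therefore
\[
\mu_x(\mathcal A)\le\mu_x\{y:|y\cap\gamma r\Omega'|\ge A\}+O(D^{-c/2}).
\]
All the sets $\gamma r\Omega'$ lie in one region, in which the $v$-component is $O(Tr)$ and the others are $O(r)$. A scalar $z\in\mathsf G$ carries this region into a ball of radius $O(r')$, where $r'=rT^{n_v/n}\ge D^\eta$. By Step 1 applied to $zx$, the region contains $O(r^{4n}T^{4n_v})$ points of $y$, unless $y$ lies in a set of measure $O(D^{-c\eta})$. For the remaining $y$, \eqref{prob} shows that the mean of $|y\cap\gamma r\Omega'|$ over $\gamma$ is $O(r^{4n})$. Markov's inequality now gives \eqref{goal}.
\end{proof}

\subsection{Propagation of orders, one prime at a time}\label{SS:prop}

Put $P=D^\epsilon$. In this subsection a \emph{small prime} is a prime $\fp\nmid3D$ of $F$, of degree one, with norm $p\in(P,2P]$. An ideal of norm $D^{O(1)}$ has $O_\epsilon(1)$ small prime factors. The exponents in $P^{O(1)}$ depend only on $n$. We first dispose of a degenerate situation.

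\begin{lemma}\label{L:line}
Let $\mathcal E$ be the set of $W\in\cX$ of level $\asymp Z$ such that $W$ contains an irreducible form of length $O(1)$, $\nu(W^*)\asymp b$, and the vectors of $W^*$ of length at most $P^{-3}$ lie in one $F$-line. Then $\mu(\mathcal E)\ll P^{O(1)}/b$, and $\mathcal E$ is empty unless $b\ll D^4$.
\end{lemma}

\begin{proof}
Let $W\in\mathcal E$. By \eqref{line} and Lemma~\ref{L:cliff}(b), the $F$-line through any non-zero $w\in W^*$ meets $W^*$ in a lattice of covolume
\begin{equation}\label{dualline}
\asymp D^{-1/2}Z^{1/4}\hgt(w)\gg D^{-1/2}.
\end{equation}
So $\lambda_1(W^*)\gg D^{-1/n}$, and $b\ll D^4$.

We may assume that $b$ exceeds a large fixed power of $P$. Call a non-zero vector \emph{tiny} if its length is at most $P^{-3}$. Then $W^*$ has $\gg bP^{-12n}$ tiny vectors. Let $M$ be the intersection of their line with $W^*$. We split $\mathcal E$ according to whether $M^*$ has a tiny vector.

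Suppose it has none. Then $\covol(M)\ll P^{15n}/b$ by \eqref{RR}, so \eqref{dualline} gives $b\ll P^{15n}D^{1/2}$. Also $b\gg D^2/Z$ by \eqref{RR}, so \eqref{dualline} gives $\hgt(w)\ll P^{15n}b^{-3/4}$ for non-zero $w\in M$. This is small, which forces $t(W)\ge1$ by \eqref{htlow}. By Lemma~\ref{L:cliff}(a), these $W$ have measure $\ll D^{-1/2+\epsilon}\ll P^{O(1)}/b$.

Let $\mathcal E_0$ be the rest of $\mathcal E$. When a rank one lattice and its dual both have tiny vectors, both have covolume $O(D^{1/2})$. A tiny vector in either of them then generates a submodule of index $O(D)$, and so is divisible by $O(1)$ small primes.

Call a small prime $\fp$ \emph{allowed} for $W$ if some tiny vector of $M$ is not in $\fp M$. There are $\gg P/\log P$ allowed primes. Let $\mathcal E_{j+1}$ be the set of all $W'=\fp^{-1}W$ with $W\in\mathcal E_j$ and $\fp$ allowed. Continue as long as $P^j\le bP^{-12n-2}$, which is $O_\epsilon(1)$ steps. By \eqref{cosets}, rescaled, the lattice $W'^*=\fp W^*$ still has tiny vectors, and they lie in the same line. So $W'$ determines $M'=\fp M$, and $M'^*\supset M^*$ has a tiny vector. By Lemma~\ref{L:indexp}, every tiny vector of $M'^*$ lies in $M^*=\fp M'^*$. Hence each $W'$ arises from only $O(1)$ primes $\fp$, and
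\[
\mu(\mathcal E_{j+1})\gg\mu(\mathcal E_j)\,P/\log P.
\]
The lattices in $\mathcal E_j$ have level $\asymp ZP^{4j}$, so $\mu(\mathcal E_j)\ll1$. The last value of $j$ gives $\mu(\mathcal E_0)\ll P^{O(1)}/b$.
\end{proof}

Now let $W=W_g$ be a marked lattice of level at most $D^4$, with $f_\alpha=g_\infty f$. Assume that $f$ is irreducible and that $g_{\rm f}f$ is primitive. Then $W$ corresponds to an order in a cubic field $L$. Let $\fp$ be a small prime that lies below a degree one prime of $L$ and does not divide the discriminant of the order. Then $g_\fp f$ has a simple root modulo $\fp$, which we move to $(1:0)$ by an element of $\GL_2(\cO_\fp)$.

Write $\langle a_0,a_1,a_2,a_3\rangle$ for the lattice of forms over $F_\fp$ whose $i$th coefficient lies in $\fp^{a_i}$. Replacing $g_\fp$ by $\operatorname{diag}(1,p)g_\fp$ gives a lattice $W'$, which we call the \emph{child} of $W$ at $\fp$. It agrees with $W$ away from $\fp$. At $\fp$, in the coordinates in which $W$ and $W^*$ are $\langle0,0,0,0\rangle$, we have
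\[
W'=\langle1,0,-1,-2\rangle,\qquad W'^*=\langle2,1,0,-1\rangle .
\]
The child is marked, its form is again primitive, and it corresponds to a suborder of index $\fp$. Its level is $p^2$ times that of $W$.

Call a non-zero vector \emph{short} if its length is at most $P^{-2}$. Let $\Pi(W)\subset V(F)$ be the $F$-span of the short vectors of $W^*$. The Jacobian determinant $J(w_1,w_2)$ of two cubic forms is a quartic form, and it is non-zero if they are independent. Call $W$ \emph{linear} if $\dim\Pi(W)\le1$. Call it \emph{planar} if $\dim\Pi(W)=2$ and $f$ divides the Jacobian of a basis of $\Pi(W)$.

\begin{lemma}\label{L:step}
Every child satisfies $\nu(W')\ll P^3\nu(W)$. If $W$ has a short vector, then the following hold for all but $O(1)$ primes $\fp$.
\begin{itemize}
\item[\textup{(a)}] We have $\Pi(W')\subset\Pi(W)$.
\item[\textup{(b)}] If $W$ is neither linear nor planar, then $\nu(W')\ll\nu(W)/P$.
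\end{itemize}
\end{lemma}

\begin{proof}
The lattice $M=W\cap W'$ is $\langle1,0,0,0\rangle$ at $\fp$. It has index $p$ in $W$ and index $p^3$ in $W'$, so the first claim follows from \eqref{cosets}.

Let $w\in W$ be short. By primitivity $W\cap Ff_\alpha=\cO_Ff_\alpha$, which has no short vector. Since $f$ is irreducible, the resultant of $f$ and $w$ is therefore non-zero. The resultants of their local integral models define a non-zero integral ideal. It has norm $D^{O(1)}$ by the product formula, because the resultant is a relative invariant and both vectors are bounded. Exclude its prime factors. Then $w$ does not vanish at $(1:0)$ modulo $\fp$, so $w\notin M$. Lemma~\ref{L:indexp} shows that $\nu(M^*)\ll\nu(W^*)$, and that the short vectors of $M^*\supset W'^*$ lie in $W^*$. This proves (a).

For (b), we claim that $f\nmid J(w_1,w_2)$ for some short $w_1,w_2\in W^*$. This is clear if $\dim\Pi(W)=2$. Suppose $\dim\Pi(W)\ge3$ and the claim fails. At each root of $f$, the map taking a form to its value and first derivative then has rank at most $1$ on $\Pi(W)\otimes\bar F$. So this space contains the plane of forms with a double zero there. The planes for two roots span $V$, on which the map has rank $2$. This is a contradiction.

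As before, the resultant of $f$ and $J(w_1,w_2)$ defines a non-zero integral ideal of norm $D^{O(1)}$, and we exclude its prime factors. The value of $J(w_1,w_2)$ at $(1,0)$ is then a unit at $\fp$. It is $3$ times the determinant formed from the first two coefficients of $w_1$ and $w_2$. Hence $w_1$ and $w_2$ generate $M^*/W'^*\cong\Z/p^2\times\Z/p$. Their combinations with coefficients below $p^2$ have length $O(1)$. So \eqref{cosets} gives $\nu(W'^*)\ll\nu(M^*)/p^3\ll\nu(W^*)/p^3$, and (b) follows from \eqref{RR}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:cubic}]
It suffices to count the fields $L$ of signature $\alpha$ with $Y/2<\Disc(L/F)\le Y$. Let $\delta_0\le1$ be admissible as the exponent in Proposition~\ref{P:dyn}, and put
\[
T=\max\big(D^{1-\delta_0/2}Y^{-1/2},\ D^{(2-\delta_0)/3}Y^{-1/6}\big)\ge1 .
\]
Let $j_0$ be the largest integer with $P^{j_0}\le T$. Put $A_j=C^jP^{8n+6}\max(1,Y^{1/2}P^{-j})$, where $C=C(n)$ is large.

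For each $L$ we build a tree. Its root is a marked lattice for $\cO_L$. A vertex is a leaf if it is linear or has depth $j_0$. Every other vertex is joined to its children at the primes not excluded in Lemma~\ref{L:step}. Since $\Disc L\le D^5$, Lemma~\ref{L:primes} provides $\gg P/\log P$ of them. A vertex of depth $j$ has level $\asymp Z_j:=YP^{2j}\le D^{8/3}$.

We claim that each vertex $W$ of depth $j$ is linear, or is planar, or satisfies $\nu(W)\le A_j$. For the root this is Lemma~\ref{L:cliff}(b). Suppose it holds for a vertex $W$ that is not a leaf. If $\nu(W)\le A_jP^{-5}$, every child has $\nu(W')\le A_{j+1}$. Otherwise $\nu(W)>P^{8n+1}$, so $W$ has a short vector. If $W$ is planar, its children are then planar or linear by Lemma~\ref{L:step}(a). If it is not, they satisfy $\nu(W')\le A_{j+1}$ by Lemma~\ref{L:step}(b). This proves the claim.

Next we use \eqref{count} to count the lattices of each kind that occur at depth $j$ in any of the trees.

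\emph{Linear lattices.} By \eqref{RR} we have $m_{\mathcal R}(W)\ll\nu(W^*)Z_j/D^2$. Summing Lemma~\ref{L:line} over dyadic $b$ gives $|\mathcal R|\ll P^{O(1)}Z_j$.

\emph{Lattices with $\nu\le A_j$.} Here $m_{\mathcal R}(W)\ll\min(|W\cap\Omega|,A_j)$. Summing Proposition~\ref{P:dyn} over $A\le A_j$ gives $|\mathcal R|\ll P^{O(1)}(Z_j+A_jD^{2-\delta_0})$.

\emph{Planar lattices.} Here $m_{\mathcal R}(W)\ll1$. Indeed, for $h\in\mathcal U$ the space $\Pi(h^{-1}W)$ is spanned by vectors of $W^*$ of length at most $2P^{-2}$, and contains all those of length at most $P^{-2}/2$. The former fall into $O(1)$ classes modulo the span of the latter, so only $O(1)$ planes occur. A plane determines $hf_\alpha\in W$ up to $F^\times$, as the irreducible cubic factor of its Jacobian. By primitivity it does so up to a unit, and only $O(1)$ unit multiples lie in $\Omega$. Proposition~\ref{P:dyn} with $A=1$ now gives $|\mathcal R|\ll P^{O(1)}(Z_j+D^{2-\delta_0})$.

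Since $j_0\ll_\epsilon1$, each tree has $\gg(P/\log P)^j$ leaves at some depth $j\le j_0$. A leaf determines the isomorphism class of $L$ and the index of its order, so it is reached by $O(1)$ paths in all. The number of fields is therefore
\[
\ll P^{O(1)}\Big(\sum_{j\le j_0}\frac{Z_j}{P^j}+\frac{A_{j_0}D^{2-\delta_0}}{P^{j_0}}\Big)
\ll P^{O(1)}\Big(YT+\frac{D^{2-\delta_0}}{T}+\frac{D^{2-\delta_0}Y^{1/2}}{T^2}\Big)\ll P^{O(1)}YT .
\]
Taking $\epsilon$ small in terms of $n$ proves the theorem, with $\delta=\delta_0/4$.
\end{proof}

\section{The secondary term over a varying base field}\label{S:sieve}

From now on $F$ is a $2$-extension of $k$. The signature $\alpha$ of a quadratic extension $K/F$ records which real places split. We write $u(\alpha)$ for the number of split infinite places, which is the relative unit rank. Let $r_1$ and $r_2$ count the real and complex places of $F$.

Let $\mathfrak B_{F,\alpha}$ be the residue at $5/6$ of the Shintani zeta function of signature $\alpha$. It equals $\zeta_F(1/3)\kappa_FD^{-1/2}$ times a positive constant depending only on the signatures \cite[Proposition 3.7]{LWW}. So it is $O(1)$, by the convexity bound. Writing $p=\Nm\fp$, put
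\begin{align*}
c_1(F,\alpha)&=\frac{\kappa_F\,(1+3^{-u(\alpha)})}{2^{r_1+r_2}\zeta_F(2)},\\
c_2(F,\alpha)&=2\mathfrak B_{F,\alpha}\prod_\fp\big(1-p^{-5/3}-2p^{-2}+p^{-8/3}+p^{-3}\big).
\end{align*}
The goal of this section is the following asymptotic formula.

\begin{proposition}\label{P:asym}
For $Y\ge D$,
\[
\sum_{\substack{[K:F]=2\\ \textup{signature }\alpha}}h_3(K/F)\,\phi\Big(\frac{\Disc(K/F)}Y\Big)
=c_1(F,\alpha)\tilde\phi(1)Y+c_2(F,\alpha)\tilde\phi(5/6)Y^{5/6}+O(D^{2/3}Y^{5/6-\delta}).
\]
\end{proposition}

Weight each cubic ring $R$ by $1/|\operatorname{Aut}R|$, and let $\Disc R$ be the norm of its discriminant. Consider the maximal rings that are nowhere totally ramified. By class field theory \cite[\S5]{DW88}, those with quadratic resolvent field $K$ have discriminant $\disc(K/F)$ and total weight $h_3(K/F)/2$. Those with resolvent $F\times F$ have discriminant $1$ and total weight $h_3(F)/6$.

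\subsection{The Shintani zeta function}

Let $\Psi_\fp$ be the indicator function of the forms in $V(\cO_\fp)$ whose ring is non-maximal or totally ramified. By the Davenport--Heilbronn criterion,
\begin{equation}\label{Psi}
\Psi_\fp=\sum_{z\in\mathbb P^1(\cO_F/\fp)}\big(1_{\langle1,1,1,0\rangle_z}+1_{\langle2,1,0,0\rangle_z}-1_{\langle2,1,1,0\rangle_z}\big)-p\,1_{\langle1,1,1,1\rangle},
\end{equation}
where the subscript means that $z$ has been moved to $(1:0)$. For squarefree $\fq$, let $\Psi_\fq$ be the function on finite adelic forms with factor $\Psi_\fp$ at each $\fp\mid\fq$, and the indicator of $V(\cO_\fp)$ elsewhere. Let $\hat\Psi_\fq$ be its Fourier transform for $[\cdot,\cdot]$, taken with characters of conductor $\cO_\fp$ and with $V(\cO_\fp)$ of volume $1$. Taking dual lattices in \eqref{Psi} gives
\begin{equation}\label{Psihat}
|\hat\Psi_\fp|\le3p^{-3}\sum_z1_{\langle0,-1,-1,-2\rangle_z}+p^{-3}1_{\langle-1,-1,-1,-1\rangle}.
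\end{equation}

For $\Phi=\Psi_\fq$ or $\hat\Psi_\fq$, put $\xi_\alpha(s,\Phi)=\sum_R\Phi(R)\,|\operatorname{Aut}R|^{-1}\Disc(R)^{-s}$. Here $R$ runs over all orbits of non-degenerate pairs $(\GL_2(\hat\cO_F)g_{\rm f},f)$ of signature $\alpha$, integral or not, and $\Phi(R)=\Phi(g_{\rm f}f)$. We quote the following from \cite{Wr85,DW86}; see also \cite{Tan}.

\begin{proposition}[Wright, Datskovsky--Wright]\label{P:DW}
The function $(s-1)(s-5/6)\xi_\alpha(s,\Psi_\fq)$ is entire of finite order. The residues of $\xi_\alpha(s,\Psi_\fq)$ at $1$ and $5/6$ are
\[
\tfrac12\zeta_F(2)^2c_1(F,\alpha)\prod_{\fp\mid\fq}(2p^{-2}-p^{-4})\quad\text{and}\quad
\mathfrak B_{F,\alpha}\prod_{\fp\mid\fq}(p^{-5/3}+2p^{-2}-p^{-8/3}-p^{-3}).
\]
Moreover $\xi_\alpha(1-s,\Psi_\fq)=D^{4s-2}\sum_\beta\gamma_{\alpha\beta}(s)\xi_\beta(s,\hat\Psi_\fq)$. The functions $\gamma_{\alpha\beta}$ depend only on the signatures. They are holomorphic for $\Re s>1/6$, with polynomial growth in vertical strips.
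\end{proposition}

The local factors at $1$ are the integrals $\int\Psi_\fp$ and $\int|f_1|\Psi_\fp(0,f_1,f_2,f_3)$, and the one at $5/6$ is $\int|f_0|^{-2/3}\Psi_\fp$. Each is divided by its value for the indicator of $V(\cO_\fp)$. The stated values follow from \eqref{Psi}, and the two factors at $1$ agree.

Mellin inversion and a contour shift give
\begin{equation}\label{sum}
\sum_{R\text{ of signature }\alpha}\frac{\Psi_\fq(R)}{|\operatorname{Aut}R|}\phi\Big(\frac{\Disc R}{Y}\Big)
=\sum_{s=1,\,5/6}\operatorname*{Res}_s\xi_\alpha(\cdot,\Psi_\fq)\,\tilde\phi(s)Y^s
+O\Big(\frac{Y}{D^2}\sum_R\frac{|\hat\Psi_\fq(R)|}{|\operatorname{Aut}R|}\,w\Big(\frac{Y\Disc R}{D^4}\Big)\Big).
\end{equation}
Here $w(y)=\min(y^{-1/4},y^{-N})$ for any fixed $N\ge2$, and the last sum is over all signatures.

Let $N_F(Z)$ be the number of cubic rings with $0<\Disc R\le Z$. With $\delta_1>0$ the exponent of Theorem~\ref{T:cubic}, put
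\[
B_D(Z)=Z+D^{-\delta_1}\big(DZ^{1/2}+D^{2/3}Z^{5/6}\big).
\]

\begin{lemma}\label{L:rings}
For all $Z\ge1$ we have $S_F(Z)+h_3(F)\ll N_F(Z)\ll(DZ)^\epsilon B_D(Z)$.
\end{lemma}

\begin{proof}
The first inequality follows from the weights given above. By \cite[Theorem 6.1]{DW86}, the number of orders of a given index in an \'etale cubic algebra is at most the corresponding coefficient of $(\zeta(s)^3\zeta(2s)\zeta(3s-1))^n$. This series converges for $s>1$. So for $Z\le D^2$ the second inequality follows from Theorem~\ref{T:cubic} and \eqref{quad}.

For $Z\ge D^{2+\epsilon}$, use \eqref{sum} with $\fq=1$, $Y=Z$ and a fixed $\phi\ge0$. The rings with $\Disc R>D^2$ contribute $O(Z)$ to the error if $N$ is large, because $\sum_R\Disc(R)^{-2}\ll D^{O(1)}$ by \cite[Lemma 3.10]{LWW}. By the first case, the others contribute
\[
\ll D^\epsilon\frac{Z}{D^2}B_D(D^4/Z)=D^\epsilon\big(D^2+D^{1-\delta_1}Z^{1/2}+D^{2-\delta_1}Z^{1/6}\big)\ll D^\epsilon B_D(Z).
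\]
The polar terms are $O(D^\epsilon Z)$. To finish, sum over dyadic ranges. The interval $[D^2,D^{2+\epsilon}]$ is covered as well, since $R\mapsto\cO_F+aR$, for a positive integer $a$, is injective and multiplies $\Disc R$ by $a^{4n}$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:asym}}

We may assume that $Y>4$. If $D\le Y\le D^3$, the sum and both main terms are $O(Y^\epsilon B_D(Y))$ by Lemma~\ref{L:rings}, and this is within the error term. So let $Y>D^3$, and put $Q=(Y/D^3)^{1/5}$. By inclusion--exclusion, the sum to be estimated is twice the sum over $\fq$ of the left side of \eqref{sum}, weighted by the M\"obius function. Write $q=\Nm\fq$.

\emph{The terms with $q\le Q$.} Suppose a pair $R$ lies in $\langle0,-1,-1,-2\rangle_z$ at $\fp$, and let $\pi$ be a uniformizer. The matrix $\operatorname{diag}(\pi,\pi^2)$ multiplies the coefficients by $1,\pi,\pi^2,\pi^3$. It produces a pair $R'$, integral at $\fp$, with $\Disc R'=p^6\Disc R$ and a multiple root at $(0:1)$ modulo $\fp$. From $R'$ and this root one recovers $R$ and $z$. The root is unique unless $R'$ is divisible by $\pi$. In that case there are $p+1$ choices, and division by $\pi$ lowers the discriminant by the factor $p^4$.

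Hence, by \eqref{Psihat} and Lemma~\ref{L:rings},
\[
\sum_{\Disc R\le Z}\frac{|\hat\Psi_\fq(R)|}{|\operatorname{Aut}R|}\ll q^\epsilon\sum_{\fq_1\fq_2=\fq}q_1^{-3}q_2^{-2}N_F(Zq_1^6q_2^2)\ll(Dq(1+Z))^\epsilon q^{-3}B_D(Zq^6),
\]
where $q_i=\Nm\fq_i$. With $N=2$, the error in \eqref{sum} is therefore
\[
\ll Y^\epsilon\frac{Y}{D^2q^3}B_D(D^4q^6/Y)\ll Y^\epsilon\big(D^2q^3+DY^{1/2}+D^2Y^{1/6}q^2\big).
\]
Its sum over $q\le Q$ is $O(D^{3/5}Y^{4/5+\epsilon})$. Extending the polar terms to all $\fq$ costs $O(Y^\epsilon(Y/Q+Y^{5/6}Q^{-2/3}))$, which is no larger. It produces the two main terms of the proposition.

\emph{The terms with $q>Q$.} A ring with $\Psi_\fq(R)=1$ has discriminant $\mathfrak m^2\disc(K/F)$, where $K$ is its quadratic resolvent algebra and $\fq\mid\mathfrak m$. It is counted for $O(Y^\epsilon)$ ideals $\fq$. There are $O(Y^\epsilon h_3(K/F))$ cubic algebras with resolvent $K$ and a given discriminant \cite[proof of Lemma 6.2]{DW88}; for $K=F\times F$, read $h_3(F)$ here. Counting orders as above, there are $O(Y^\epsilon Mh_3(K/F))$ rings with resolvent $K$ and $\Nm\mathfrak m\asymp M$. By Lemma~\ref{L:rings}, these terms contribute
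\[
\ll Y^\epsilon\max_{M\ge Q}MB_D(Y/M^2)\ll Y^\epsilon\big(Y/Q+DY^{1/2}+D^{2/3-\delta_1}Y^{5/6}Q^{-2/3}\big).
\]
Since $Y=D^3Q^5$, all our error terms are $O(D^{2/3}Y^{5/6-\delta})$. \qed

\section{Proof of the main theorems}\label{S:main}

The constants in Theorem~\ref{T:full} are
\begin{equation}\label{constants}
C_1=\sum_{F\in\cF_k(H)}\sum_\alpha\frac{h_3(F)c_1(F,\alpha)}{\Disc(F)^2},\qquad
C_2=\sum_{F\in\cF_k(H)}\sum_\alpha\frac{h_3(F)c_2(F,\alpha)}{\Disc(F)^{5/3}}.
\end{equation}
For $C_1^u$ and $C_2^u$, omit the factor $h_3(F)$ and keep only the $\alpha$ with $u(\alpha)=u$. The sign of $c_2(F,\alpha)$ is that of $\zeta_F(1/3)$, and hence that of $\zeta_F(2/3)$. This justifies the remark on signs in the introduction.

We use two facts from \cite{LWW}. First, over the $2$-extensions $F$ of $k$ of any fixed degree,
\begin{equation}\label{avg}
\sum_{\Disc F\le T}h_3(F)\ll T
\end{equation}
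by \cite[Theorems 6.1 and 6.2]{LWW}. In particular the series \eqref{constants} converge absolutely. Second, let $K$ run over the quadratic extensions of all $F\in\cF_k(H)$. Then each field of $\cF_k(G)$ occurs exactly once, and the Galois group over $k$ of every other $K$ has no transposition \cite[Lemmas 6.6 and 6.8]{LWW}.

\subsection{Thin families}

Call a quadratic extension $K/F$ \emph{thin} if the Galois group of $K/k$ has no transposition. Then no inertia group is generated by a transposition, so the part of $\Disc(K/F)$ prime to $2D$ is squarefull. By \eqref{quad}, there are $O((DY)^\epsilon Y^{1/2})$ thin extensions with $\Disc(K/F)\le Y$.

If $Y=X/D^2\gg1$, then $DY\gg X^{1/2}$ and $D^{2/3}Y^{5/6}=X^{5/6}/D$. So \eqref{rel2} and \eqref{avg} give
\begin{equation}\label{thin}
\sum_F\ \sum_{\substack{K/F\text{ thin}\\ \Disc K\asymp X}}h_3(K)\ll X^{5/6-\delta/2+\epsilon}\sum_{\Disc F\ll X^{1/2}}\frac{h_3(F)}{\Disc F}\ll X^{5/6-\delta/3}.
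\end{equation}
Every non-trivial $2$-extension is quadratic over a smaller one. Applying \eqref{thin} in half the degree, we find that
\begin{equation}\label{thinH}
\sum_{F\in\cF_k(H),\ \Disc F\le T}h_3(F)\ll T^{5/6}\qquad\text{if $H$ has no transposition.}
\end{equation}

\subsection{The full class group}

\begin{proof}[Proof of Theorem~\ref{T:full}]
For $F\in\cF_k(H)$ put $Y=X/D^2$. If $D\le X^{1/3}$, then $Y\ge D$. For these $F$ we include the thin extensions, at the cost \eqref{thin}, and apply Proposition~\ref{P:asym}. By \eqref{avg}, the errors sum to
\[
\ll X^{5/6-\delta/3}\sum_{D\le X^{1/3}}h_3(F)/D\ll X^{5/6-\delta/4}.
\]
Completing the main terms to the series \eqref{constants} costs $O(X^{2/3+\epsilon})$. So the fields with $\Disc F_K\le X^{1/3}$ contribute \eqref{secondary}, for every $H$.

It remains to bound each dyadic range $D\asymp T$ with $X^{1/3}\le T\ll X^{1/2}$. There $1\ll Y\ll T$ and $X\asymp T^2Y$. Lemma~\ref{L:rings} and \eqref{rel3} give
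\begin{equation}\label{two}
S_F(4Y)\ll X^\epsilon\min\big(T^{1-\delta_1}Y^{1/2},\ T^{1/2}Y^{9/8}\big).
\end{equation}
By \eqref{avg}, the range contributes
\[
\ll X^\epsilon\,T\,\big(T^{1-\delta_1}Y^{1/2}\big)^{3/7}\big(T^{1/2}Y^{9/8}\big)^{4/7}\ll X^{6/7+\epsilon}T^{-3\delta_1/7}\ll X^{6/7-\delta_1/8}.
\]
This proves the first statement. If $H$ has no transposition, we use \eqref{thinH} and the geometric mean of the two bounds in \eqref{two}. The range then contributes $\ll X^\epsilon T^{19/12}Y^{13/16}\ll X^{13/16+\epsilon}$. Since $13/16<5/6$, this proves \eqref{secondary}.
\end{proof}

\subsection{The relative class group}

\begin{lemma}\label{L:flip}
Let $K/E$ be a quartic $D_4$-extension with quadratic subextension $F$. Its normal closure contains a quartic $D_4$-extension $K'/E$, with quadratic subextension $F'$, such that
\begin{gather*}
h_3(K'/F')=h_3(K/F),\qquad\Disc(F'/E)\ll\Disc(K/F),\\
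\Disc(F'/E)\Disc(K'/F')=\Disc(F/E)\Disc(K/F).
\end{gather*}
\end{lemma}

\begin{proof}
Let $\tilde K$ be the normal closure, and let $K'$ be a non-normal quartic subextension not conjugate to $K$. The quadratic characters of $K/F$ and $K'/F'$ both induce the two-dimensional irreducible representation of $D_4$. So both products of discriminants equal the norm of its Artin conductor. Likewise, since $3\nmid8$, the $3$-ranks of $\Cl_{K/F}$ and $\Cl_{K'/F'}$ both equal the multiplicity of its reduction modulo $3$ in $\Cl_{\tilde K}[3]$.

If $K=F(\sqrt a)$, then $F'=E(\sqrt{\Nm_{F/E}a})$. An odd prime ramified in $F'$ therefore lies below a prime at which $a$ has odd valuation, and that prime ramifies in $K/F$. The primes above $2$ contribute a bounded factor to $\Disc(F'/E)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rel}]
The fields with $\Disc F_K\le X^{1/3}$ give the main terms, exactly as above. If $m=1$, there are no others once $X$ is large. Let $m\ge2$. For each remaining $K$, put $F=F_K$ and choose $E\supseteq k$ with $[F:E]=2$. The Galois group of $K/E$ contains a transposition, so it is $D_4$. Restrict to dyadic ranges
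\[
\Disc E\asymp e,\qquad\Disc(F/E)\asymp d,\qquad\Disc(K/F)\asymp Y,
\]
where $e^4d^2Y\asymp X$ and $e^2d\gg X^{1/3}$. Let $\Sigma$ be the sum of $h_3(K/F)$ over such a range.

There are $O(e)$ fields $E$ by \eqref{avg}, and $O(X^\epsilon d)$ fields $F$ for each by \eqref{quad}. The first bound in \eqref{two} gives
\begin{equation}\label{direct}
\Sigma\ll X^\epsilon\,ed\,(e^2d)^{1-\delta_1}Y^{1/2}\ll X^{5/6-\delta_1/3+\epsilon}(d/Y)^{1/3}.
\end{equation}
This suffices if $d\le Y$.

If $d>Y$, we replace $K$ by the field $K'$ of Lemma~\ref{L:flip}. Each $K'/E$ comes from $O(1)$ fields $K$, and $F'$ is again a $2$-extension of $k$. We sum over $F'$ with $\Disc(F'/E)\asymp d'\ll Y$, and apply Lemma~\ref{L:rings} to $F'$. This gives
\begin{align*}
\Sigma&\ll X^\epsilon\max_{d'\ll Y}\,ed'\,B_{e^2d'}(dY/d')\\
&\ll X^\epsilon\big(edY+e^3d^{1/2}Y^2+e^{7/3}d^{5/6}Y^{5/3}\big)\ll X^{5/6+\epsilon}(Y/d)^{1/6}.
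\end{align*}
Multiply the square of this bound by \eqref{direct} and take the cube root. We obtain $\Sigma\ll X^{5/6-\delta_1/9+\epsilon}$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:sharp}]
We first count the fields themselves. Up to an additive constant, the discriminant series of the quadratic extensions of $F$ of signature $\alpha$ is a sum of $O(h_2(F))$ terms $L(s,\chi)/\zeta_F(2s)$, each multiplied by a bounded factor at the primes above $2$ \cite{Wr89,CDO}. Here $\chi^2=1$, and $\chi$ is unramified outside $2\infty$. By the convexity bound, the smoothed count has error $O(D^{1/4+\epsilon}Y^{1/2+\epsilon})$. Sum over $F$ using \eqref{avg}, and remove the $O(X^{1/2+\epsilon})$ thin extensions. The smoothed counts of $\cF_k(G)$ and $\cF^u_k(G)$ are then positive multiples of $\tilde\phi(1)X$, with error $O(X^{5/8+\epsilon})$.

All our error terms are linear in $\|\phi\|_{C^B}$, and all the weights being summed are non-negative. Bound the indicator function of $(1/2,1]$ above and below by smooth functions with transitions of width $X^{-\eta}$. This gives the sharp dyadic sums with error $O(X^{1-\eta}+X^{6/7+B\eta})$. Take $\eta=1/(7B+7)$, sum over dyadic ranges, and divide. Both averages converge with a power saving, and their limits are those in \eqref{LWW}.
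\end{proof}

\end{document}
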